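\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bB}{\mathbb B}
\newcommand{\tT}{\mathbb T}
\newcommand{\sep}{\mathbin{|}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lab}{lab}

\begin{document}

\title[The CSP dichotomy for homogeneous trees]{The infinite-domain CSP dichotomy holds for homogeneous trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bodirsky--Pinsker conjecture concerns the constraint satisfaction problem (CSP) of a reduct of a finitely bounded homogeneous structure. It predicts that the problem is NP-complete if the polymorphisms of the reduct have a uniformly continuous minion homomorphism to the projections, and in P otherwise.

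We prove the conjecture for all first-order reducts of homogeneous labelled trees of bounded branching, whether the variables range over leaves or also over inner points. This determines the complexity of every constraint language for branching time, for phylogenies that are ordered or have multifurcations of bounded degree, and for every class generated by substitution from finitely many binary structures. We show that in a tractable template which is not essentially a linear order, subtrees of a solution can be replaced independently of each other. The top of a solution is then found by solving linear equations or Boolean constraints.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{constraint satisfaction problem} is specified by a relational structure $\bB$ with a finite signature, its \emph{template}. An instance of $\CSP(\bB)$ is a finite list of constraints $R(x_1,\dots,x_k)$, and one asks whether the variables can be given values in $\bB$ that satisfy all of them. For finite templates, Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} proved that this problem is in P or NP-complete, and that the polymorphisms of $\bB$ decide which. Problems about moments in time or species in an evolutionary tree need infinite templates. The main open question about those is the following conjecture of Bodirsky and Pinsker, in the form given in~\cite{BOP18}.

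\begin{conjecture}\label{conj}
Let $\bB$ be a first-order reduct, with a finite signature, of a finitely bounded homogeneous structure. If $\Pol(\bB)$ has a uniformly continuous minion homomorphism to the clone of projections, then $\CSP(\bB)$ is NP-complete. Otherwise it is in P.
\end{conjecture}

The hardness part is known, so what is missing is an algorithm. Bodirsky, Mottet, Ol\v s\'ak, Opr\v sal, Pinsker, and Willard~\cite{BMOOPW} showed that no fixed set of height~1 identities describes the templates on which this algorithm has to work. One can, however, start from the pseudo-Siggers identity of Barto and Pinsker~\cite{BP20}. The conjecture is still open, see~\cite{DW26}, and outside its scope even stable $\omega$-categorical templates can have undecidable CSPs~\cite{BBHS26}.

In many confirmed cases, such as the random graph~\cite{BP15} and the random tournament~\cite{MP24}, the tractable problems reduce to finite-domain CSPs on orbits. Orders and trees behave differently and have needed algorithms of their own. The two basic classifications are those of \emph{temporal} templates, the reducts of $(\mathbb Q;<)$, by Bodirsky and K\'ara~\cite{BK10}, and of \emph{phylogeny} templates, which speak about the leaves of an unordered binary tree, by Bodirsky, Jonsson, and Pham~\cite{BJP17}. Less was known about \emph{branching time}, where the variables are arbitrary points of a tree. Broxvall and Jonsson~\cite{BJ03} treated the point algebra with disjunctions, and Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz~\cite{BBPP18} determined the model-complete cores as a first step towards a full classification.

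\subsection*{Contributions}
An \emph{alphabet} $\Lambda$ is a finite non-empty family of finite sets, called \emph{types}. Each type has at least two elements, called \emph{letters}, and two types share at most one letter. Consider finite rooted trees in which the edges leaving a branching vertex carry distinct letters of one type. The \emph{points} of such a tree are its non-branching vertices. We record which points are ancestors of which, which two out of three points part last, and by which letters two incomparable points part. The resulting structures have a Fra\"iss\'e limit $\tT^\bullet(\Lambda)$. Those in which every point is a leaf have a Fra\"iss\'e limit $\tT(\Lambda)$. Both limits are finitely bounded.

\begin{theorem}\label{thm:main}
For every alphabet $\Lambda$, Conjecture~\ref{conj} holds for all first-order reducts of $\tT(\Lambda)$ and of $\tT^\bullet(\Lambda)$.
\end{theorem}

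This covers the following templates.
\begin{itemize}
\item All reducts of the homogeneous semilinear order of~\cite{BBPP18}, that is, all languages for branching time. They may also use a left-to-right order on incomparable points. Here $\Lambda$ is a single type with two letters.
\item All languages on the leaves of $q$-ary trees, for any $q$, whether the trees are rooted or unrooted, ordered or unordered. The rooted unordered case with $q=2$ is the phylogeny dichotomy, of which we obtain a new proof.
\item All languages over the closure, under substructures and substitution, of finitely many finite structures with irreflexive binary relations. Take one type for each generator and relate two leaves as their letters are related. Examples are cographs, series-parallel orders and separable permutations.
\end{itemize}

The proof first sets aside the templates that are homomorphically equivalent to temporal ones, for which we quote~\cite{BK10}. For the others it uses neither a list of reducts nor the finite-domain dichotomy. We present the template over as small an alphabet as possible, so that no finite configuration can be avoided by endomorphisms. Every failure of the closure properties we need then produces an avoidable configuration. What remains at the top vertex of a tree is a minimal algebra, to which P\'alfy's theorem applies.

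Several ideas come from earlier work. Splitting an instance from the top goes back to Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU81}. Dominating coordinates, and their use to replace subtrees, appear for binary phylogenies in~\cite{BJP17}. Our root sets are the free sets of~\cite{BK10}, and restarting after identifying variables is taken from~\cite{BK10b}. Comparing different canonical parts of one polymorphism follows~\cite{BB21,MP24}. Minimal alphabets are modelled on the range-rigid functions of~\cite{MP21}, and minimal faces on tame congruence theory~\cite{HM88}.

We do not settle Conjecture~\ref{conj} itself. In particular, Theorem~\ref{thm:main} does not cover unbounded branching, or templates whose elements are tuples of points.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lex} describes how polymorphisms act on small parts of the tree. Section~\ref{sec:replace} proves the replacement property, and Section~\ref{sec:top} shows that the top of a solution can be found efficiently. The algorithm and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:alg}.

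\section{Notation and definitions}\label{sec:prelim}

\subsection{Polymorphisms}
We refer to~\cite{Bod21} for polymorphisms, primitive positive (pp) definitions, pp-constructions and model-complete cores. Homomorphically equivalent structures have the same CSP and pp-construct the same structures. We use the following results.

\begin{theorem}\label{thm:known}
Let $\bB$ be an $\omega$-categorical structure with a finite signature.
\begin{enumerate}
\item \textup{\cite{BOP18}} $\Pol(\bB)$ has a uniformly continuous minion homomorphism to the projections if and only if $\bB$ pp-constructs $\mathbb K_3$. In this case $\CSP(\bB)$ is NP-hard.
\item \textup{\cite{BP20,BOP18}} If $\bB$ does not pp-construct $\mathbb K_3$, then its model-complete core has a polymorphism $s$ and endomorphisms $e_1,e_2$ satisfying
\[
e_1s(x,y,x,z,y,z)=e_2s(y,x,z,x,z,y).
\]
\item \textup{\cite{BK10}, \cite[Chapter 12]{Bod21}} If $\bB$ is a first-order reduct of $(\mathbb Q;<)$ and does not pp-construct $\mathbb K_3$, then $\CSP(\bB)$ is in P.
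\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $\mathscr C$ be a clone on a finite set $D$ with a member that depends on at least two variables.
\begin{enumerate}
\item \textup{(Post; see~\cite{Sch78})} If $|D|=2$, then $\mathscr C$ contains $\wedge$, $\vee$, the majority or the minority operation.
\item \textup{(P\'alfy~\cite{Pal84})} If $|D|\geq3$, $\mathscr C$ contains all constants, and each unary member is constant or a permutation, then $\mathscr C$ contains the operation $x-y+z$ of a vector space on $D$.
\end{enumerate}
\end{theorem}

These operations are idempotent. So in both cases, the CSP of finitely many relations preserved by $\mathscr C$ is in P, even if some variables are given prescribed values.

\subsection{Trees}
Let $\tT$ be $\tT(\Lambda)$ or $\tT^\bullet(\Lambda)$, with domain $T$. We call the second case \emph{pointed}. Trees grow downwards. The lowest vertex weakly above two points $x,y$ is written $x\wedge y$. The relations of $\tT$ are as follows.
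\begin{itemize}
\item $xy\sep z$ holds if $x\wedge y$ is strictly below $x\wedge z$. For fixed $z$ this is symmetric and transitive in $x,y$. Note that $xx\sep z$ holds unless $z$ is $x$ or a descendant of $x$.
\item Every pair of distinct points has a \emph{label} $\lab(x,y)$. It is $\prec$ if $x$ is an ancestor of $y$, and $\succ$ if $y$ is an ancestor of $x$. Otherwise it is the pair of letters by which $x$ and $y$ leave $x\wedge y$, and we call it \emph{proper}.
\end{itemize}
The finite trees are described by finitely many universal axioms in these relations. They amalgamate: new points that attach at the same place are arranged arbitrarily, except that those leaving a vertex by the same letter go into a common subtree. In the limit, vertices of every type, and in the pointed case also points, occur between any two comparable vertices and above any vertex. The \emph{shape} of a tuple is its orbit under $\Aut(\tT)$.

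A point $z$ is \emph{outside} a set $X$ if $xy\sep z$ for all $x,y\in X$. Then $\lab(x,z)$ is the same for all $x\in X$. Two sets are \emph{separated} if every point of each is outside the other. A \emph{cone} is a non-empty set of the form $\{u: xu\sep z\}$. Every cone is isomorphic to $\tT$, and all other points are outside it. Below a branching vertex there is one cone for each letter of its type, and we call these its \emph{children}. A \emph{comb} is a finite set that can be listed as $x_1,\dots,x_n$ with each $x_i$ outside $\{x_{i+1},\dots,x_n\}$.

A \emph{face} is a subset of a type with at least two letters. We regard a face also as a \emph{fan}, that is, a tree with one branching vertex and one leaf for each letter. For finite $A\subseteq T$, let $A[T]$ arise from $A$ by replacing each leaf $a$ with a copy $T_a$ of $\tT$ and keeping the other points. It embeds into $\tT$. For a face $S$, the children of a vertex indexed by $S$ form a copy of $S[T]$. In the pointed case, $E$ denotes the two-element chain with top point $o$. Any point together with its descendants forms a copy of $E[T]$.

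\subsection{Operations and box maps}
Let $\bB$ be a first-order reduct of $\tT$. Its pp-definable relations are unions of shapes, so they make sense in every structure that embeds into $\tT$. An \emph{operation} is a map from a finite product of such structures to $T$ that preserves all these relations. On each finite set it agrees with a polymorphism~\cite{BN06}. By K\H onig's lemma it can therefore be \emph{extended} to larger factors without changing the shapes of its values. An \emph{image} of a finite set $Z\subseteq T$ is its image under an endomorphism of $\bB$.

A \emph{box map} is an operation $\ph$ on $A_1[T]\times\dots\times A_m[T]$ that is \emph{canonical}. This means that the shapes of its values do not change when automorphisms are applied to the copies $T_a$, independently for each copy in each coordinate. Its \emph{boxes} are the products $T_{a_1}\times\dots\times T_{a_m}$. A coordinate that ranges over a single copy of $\tT$ is called a \emph{slot}.

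The structure $\tT$ has the Ramsey property (Appendix~\ref{app}), so all finite powers of $\Aut(\tT)$ are extremely amenable~\cite{KPT05}. By the canonisation lemma~\cite{BP21}, every operation on such a product yields a box map, whose shapes on any finite set are those of the operation on a translate of that set. We canonise without further mention after extending, composing or restricting operations. This keeps every property that constrains the shapes of values on an invariant set of arguments.

\section{Polymorphisms are lexicographic}\label{sec:lex}

Call a structure \emph{linear} if it is homomorphically equivalent to a first-order reduct of $(\mathbb Q;<)$. Throughout Sections~\ref{sec:lex}--\ref{sec:top} we assume:
\begin{itemize}
\item $\bB$ is a first-order reduct of $\tT$ that is not linear and does not pp-construct $\mathbb K_3$;
\item $\tT$ has the fewest labels among all structures $\tT(\Lambda')$ and $\tT^\bullet(\Lambda')$ with a reduct homomorphically equivalent to $\bB$.
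\end{itemize}
In this section we show that on each box, a box map follows one of its coordinates.

\begin{lemma}\label{lem:spine}
Every canonical endomorphism $e$ of $\bB$ is injective. If $p\in T$ is such that the shape of $(e(x),e(y),p)$ depends only on that of $(x,y)$, then $p$ is outside $e(T)$. In particular, $e$ preserves $\sep$.
\end{lemma}

\begin{proof}
For a label $\tau$ other than $\prec$, any two points $x,x'$ have a \emph{common $\tau$-neighbour} $y$, with $\lab(x,y)=\lab(x',y)=\tau$. Every pair can be oriented to have such a label. So if $e$ identified two points, it would be constant, and $\bB$ would be linear.

If some $e(x)$ is $p$ or an ancestor of $p$, then all are. Then $e(T)$ is a chain, and $\bB$ is linear. So suppose that $e(x)e(x')\sep p$ fails for some $x\neq x'$. Then it fails for all pairs of distinct points: if it held for the pairs with some label $\tau$, a common $\tau$-neighbour of $x$ and $x'$ would give a contradiction. Hence the points of $e(T)$ lie in different cones that branch off the path to $p$. If two of them branched off at the same vertex, then by canonicity infinitely many would, but a vertex has finitely many children. So the points of $e(T)$ are linearly ordered by where they branch off. Since $\lab(e(x),p)$ is constant, this order determines all shapes in $e(T)$. Again $\bB$ is linear, a contradiction.

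For the last claim, given $xy\sep z$, restrict $e$ to the cone $\{u:xu\sep z\}$ and take $p=e(z)$.
\end{proof}

Call a finite $A\subseteq T$ \emph{avoidable} if every finite set has an image without a copy of $A$.

\begin{lemma}\label{lem:avoid}
\leavevmode
\begin{enumerate}
\item Every canonical endomorphism has a power that preserves all shapes.
\item No finite set is avoidable.
\item All endomorphisms are injective, and some finite set has no image that is a comb.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A canonical endomorphism acts on labels. Let $e$ be a power of it whose action is idempotent. As $e$ preserves $\sep$, it sends proper labels to proper labels. A triple with the labels of a fan satisfies no instance of $\sep$. So if all labels of a face are fixed, then $e$ preserves the shape of the corresponding fan.

Let $\Lambda'$ consist of the maximal faces all of whose labels are fixed. If two of them share two letters, then $e$ sends the two fans to fans at the same vertex. All labels of their union are then fixed, so the two faces are equal. Thus $\Lambda'$ is an alphabet. Let $\tT'$ be $\tT^\bullet(\Lambda')$ if $\prec$ is a fixed label, and $\tT(\Lambda')$ otherwise. All labels in $e(T)$ are fixed, so $e(T)$ embeds into $\tT'$, which embeds into $\tT$. Hence $\bB$ is homomorphically equivalent to a reduct of $\tT'$. By minimality all labels are fixed. So $e$ preserves labels, $\sep$ and fans, and therefore all shapes.

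(2) If $A$ were avoidable, K\H onig's lemma and canonisation would give a canonical endomorphism whose range contains no copy of $A$. This contradicts~(1).

(3) If an endomorphism identifies two points, then every finite set containing a copy of this pair has a smaller image. Iterating shows that the pair is avoidable. For the second claim, no comb contains two separated two-element sets.
\end{proof}

For a box $\beta$ of a box map $\ph$, identify all factors of $\beta$ with $T$. Then $x\mapsto\ph(x,\dots,x)$ is a canonical endomorphism, the \emph{diagonal} of $\beta$.

\begin{lemma}\label{lem:dom}
Let $\beta$ be a box of a box map $\ph$. There is a unique coordinate $i$ such that for all $\bar x,\bar y\in\beta$ and all $\bar w$ in the domain of $\ph$,
\begin{equation}\label{eq:dom}
x_iy_i\sep w_i\quad\Longrightarrow\quad \ph(\bar x)\ph(\bar y)\sep\ph(\bar w).
\end{equation}
If finitely many elements of $\beta$ have distinct $i$-th coordinates, then their values have the same shape as the values of these coordinates under the diagonal of $\beta$.
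\end{lemma}

We say that the coordinate $i$ \emph{dominates} $\beta$.

\begin{proof}
Fix a proper label $\tau$. We first show that for $\bar x,\bar y\in\beta$ and any $\bar z$,
\begin{equation}\label{eq:all}
x_cy_c\sep z_c\text{ for all }c\quad\Longrightarrow\quad \ph(\bar x)\ph(\bar y)\sep\ph(\bar z).
\end{equation}
Let $U_c$ be the set of all $u$ in the $c$-th factor of $\beta$ with $x_cu\sep z_c$. It is isomorphic to $\tT$. Choose a common $\tau$-neighbour $u_c\in U_c$ of $x_c$ and $y_c$. There are isomorphisms $\gamma_c\colon T\to U_c$ that send one fixed pair to $(x_c,u_c)$ for all $c$. Lemma~\ref{lem:spine} applies to $t\mapsto\ph(\gamma_1t,\dots,\gamma_mt)$ and $p=\ph(\bar z)$, and gives $\ph(\bar x)\ph(\bar u)\sep\ph(\bar z)$. The same holds for $\bar y$, and \eqref{eq:all} follows.

Now fix $\bar p\in\beta$, and consider the $\bar z\in\beta$ with $\lab(p_c,z_c)=\tau$ for all $c$. Call $z_c$ \emph{nearer} than $z_c'$ if $p_cz_c\sep z'_c$. Write $\bar z\lhd\bar z'$ if $\ph(\bar p)\ph(\bar z)\sep\ph(\bar z')$. This compares two vertices above $\ph(\bar p)$, so the negation of $\lhd$ is transitive. By \eqref{eq:all}, $\bar z\lhd\bar z'$ if $\bar z$ is nearer in every coordinate.

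For each $i$, consider the pairs in which $\bar z$ is nearer in coordinate $i$ and $\bar z'$ is nearer in all others. By canonicity, $\lhd$ holds for all of them or for none. Suppose that it holds for none, for every $i$. Move the coordinates $1,\dots,m$ far outwards in turn, each time moving the others slightly inwards. We obtain $\bar z^0,\dots,\bar z^m$ such that $\bar z^{i-1}\lhd\bar z^i$ always fails, although $\bar z^0$ is nearer than $\bar z^m$ in every coordinate. This is impossible. So $\lhd$ holds for some $i$, and by canonicity this $i$ works for every $\bar p$.

Let $x_iy_i\sep w_i$. Choose $\bar p\in\beta$ with $p_i=x_i$ and $p_cp_c\sep w_c$ for all $c$. Choose $\bar z,\bar z'$ as above with $p_cy_c\sep z_c$ and $p_cz'_c\sep w_c$ for all $c$, such that $\bar z$ is nearer in coordinate $i$ and $\bar z'$ is nearer in all others. By \eqref{eq:all} and the choice of $i$,
\[
\ph(\bar p)\ph(\bar y)\sep\ph(\bar z),\qquad \ph(\bar p)\ph(\bar z)\sep\ph(\bar z'),\qquad \ph(\bar p)\ph(\bar z')\sep\ph(\bar w).
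\]
Hence $\ph(\bar p)\ph(\bar y)\sep\ph(\bar w)$. The same holds for $\bar x$, which proves \eqref{eq:dom}. Two different coordinates would give conflicting conclusions for a suitable triple.

For the last claim, let $x_i\neq y_i$, where $y_i$ is not an ancestor of $x_i$. By \eqref{eq:dom}, changing the other coordinates of $\bar y$ does not change $\lab(\ph(\bar x),\ph(\bar y))$. We may thus assume that $\lab(x_c,y_c)$ is the same for all $c$. So the labels agree with those under the diagonal. Both maps preserve $\sep$, and triples without an instance of $\sep$ are fans, which are recognised by their labels. So the shapes agree.
\end{proof}

Call an element $\bar z$ of the domain \emph{attached} to $\beta$ if $\ph(\bar z)$ is not outside $\ph(\beta)$. This depends only on the orbit of $\bar z$.

\begin{lemma}\label{lem:attach}
Let $i$ dominate $\beta$. If $\bar z$ is attached to $\beta$, then $z_i$ lies in the $i$-th factor of $\beta$. Moreover, \eqref{eq:dom} holds for all $\bar x,\bar y$ that are attached to $\beta$.
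\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dom}. Choose $\bar z^\circ\in\beta$ with $z^\circ_i=z_i$, and consider the $\bar u\in\beta$ with $\lab(z_i,u_i)=\tau$, where $\tau$ is a fixed proper label. By \eqref{eq:dom}, the vertex $\ph(\bar z^\circ)\wedge\ph(\bar u)$ depends only on $u_i$. So by canonicity, $\ph(\bar z^\circ)\ph(\bar z)\sep\ph(\bar u)$ holds for all these $\bar u$ or for none. In the second case, taking $u_i$ far away shows that $\ph(\bar z)$ is outside $\ph(\beta)$. So it holds for all.

Now let $\bar x,\bar y$ be attached, with $x_iy_i\sep w_i$. Choose $\bar u\in\beta$ with $\lab(x_i,u_i)=\tau$, $x_iy_i\sep u_i$ and $x_iu_i\sep w_i$. Then $\ph(\bar u)$ is outside the set of values of $\bar x,\bar x^\circ,\bar y^\circ,\bar y$, and $\ph(\bar x^\circ)\ph(\bar u)\sep\ph(\bar w)$. Hence $\ph(\bar x)\ph(\bar y)\sep\ph(\bar w)$.
\end{proof}

A box $\beta'$ is \emph{merged} with $\beta$ if its elements are attached to $\beta$. By Lemma~\ref{lem:attach}, the two boxes then have the same dominating coordinate and the same factor in it, and each value on either box lies below the meet of two values on the other. So merging is an equivalence relation, and boxes that are not merged have separated images.

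Suppose that not all boxes are merged. Then there is a branching vertex, the \emph{top vertex} of $\ph$, such that each box is mapped into one of its children, and at least two children are used. Elements attached to a box are mapped into the same child as the box. Sending each box to the letter of its child defines the \emph{top function} of $\ph$.

The assumption that $\bB$ does not pp-construct $\mathbb K_3$ enters only through the next lemma. For finite $A\subseteq T$ and a proper label $\tau$, let $A^*$ arise by replacing each leaf $a$ with two leaves $a',a''$ such that $\lab(a',a'')=\tau$. Then $A^*[T]$ contains a \emph{first} copy of $A[T]$, which uses the $T_{a'}$, and a \emph{second} one, which uses the $T_{a''}$.

\begin{lemma}\label{lem:siggers}
There are box maps $h,h'$ on $A^*[T]^3$ and $g$ on $A[T]^6$ such that:
\begin{enumerate}
\item for $\bar x$ in the first copy of $A[T]^3$, the assignment $h(\bar x)\mapsto h'(\bar x)$ is a well-defined operation;
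\item on the second copy, $h(x,y,z)=g(x,y,x,z,y,z)$ and $h'(x,y,z)=g(y,x,z,x,z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose the polymorphism of Theorem~\ref{thm:known}(2) with homomorphisms to and from the core. Endomorphisms of the core agree with automorphisms on finite sets. So we obtain $s\in\Pol(\bB)$ such that, for all finite tuples $\bar a,\bar b,\bar c$ of equal length, some endomorphism sends $s(\bar a,\bar b,\bar a,\bar c,\bar b,\bar c)$ to $s(\bar b,\bar a,\bar c,\bar a,\bar c,\bar b)$. This property depends only on shapes. We may therefore take $s$ canonical for the diagonal action of $\Aut(\tT)$ on $T^6$.

Embed $A^*[T]$ into $\tT$. Choose three pairwise separated cones $X_a,Y_a,Z_a$ in each $T_{a'}$, and six such cones $U_{a,1},\dots,U_{a,6}$ in each $T_{a''}$. Fix an isomorphism from $\tT$ onto each of them. Put
\[
h(x,y,z)=s(\gamma_1x,\gamma_2y,\gamma_3x,\gamma_4z,\gamma_5y,\gamma_6z).
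\]
Here $\gamma_c$ fixes the points of $A$ that are not leaves, maps $T_{a''}$ onto $U_{a,c}$, and maps $T_{a'}$ onto $X_a$, $Y_a$ or $Z_a$ according to the variable in position $c$. Define $h'$ in the same way from the pattern $(y,x,z,x,z,y)$. Let $g$ be the restriction of $s$ that uses the cones $U_{a,c}$ in coordinate $c$. These maps are canonical because $s$ is, and both claims hold by construction.
\end{proof}

\section{Subtrees can be replaced}\label{sec:replace}

We now show that the subtrees below the top vertex of a solution can be exchanged, one by one, for parts of other solutions.

A \emph{step} on a face $S$ is a box map on $S[T]\times T^n$ whose boxes are not all merged. We name the boxes by the letters of $S$. The top function of a step maps $S$ onto a face, its \emph{range}. A step with range $S'$ can be followed by a step on $S'$, with new slots. A box is dominated by a slot in the composite if this is so in either of the two steps. We apply a step $\ph$ to a finite set in $S[T]$ by $z\mapsto\ph(z,t(z),\dots,t(z))$, where $t$ is an endomorphism, by default the identity. The same goes for other box maps on $A[T]\times T^n$.

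A face $V$ is \emph{minimal} if for every step on $V$, with range $V'$ say, there is a step on $V'$ with range $V$. There are finitely many faces, so every face has a step whose range is minimal. A step on a minimal face has an injective top function and a minimal range.

\begin{lemma}\label{lem:mixed}
Every two-element face has a step whose two boxes are dominated by different coordinates. In particular, one of them is dominated by a slot.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:siggers} to a single point $A$, with $A^*$ the given face. On the second copy, $h$ and $h'$ are dominated by the variables that occupy the dominating position of $g$ in the two patterns. These are different.

Suppose that on the first copy they are also dominated by different coordinates. Put an arbitrary finite set $Z$ into the dominating coordinate of $h$, and a comb of the same size into that of $h'$. By Lemma~\ref{lem:dom}, the values of $h$ form an image of $Z$ and those of $h'$ form a comb. By Lemma~\ref{lem:siggers}(1), $Z$ has an image that is a comb. This contradicts Lemma~\ref{lem:avoid}.

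So one of $h,h'$ has two boxes with different dominating coordinates. Changing one factor at a time, we find two such boxes that differ in a single coordinate. Regard the other two coordinates as slots.
\end{proof}

Call a proper label $(v,w)$ \emph{good} if in some step on $\{v,w\}$ the box $v$ is dominated by a slot, and \emph{bad} otherwise. By Lemma~\ref{lem:mixed}, the reverse of a bad label is good. In the pointed case, a \emph{root map} is a box map on $E[T]\times T^n$ in which the elements $(o,\bar t)$ are not attached to the unique box. It is \emph{good} if that box is dominated by a slot.

\begin{lemma}\label{lem:good}
All proper labels are good.
\end{lemma}

\begin{proof}
Suppose that there is a bad label. Consider a box map on $A[T]\times T^n$ and leaves $a,b\in A$ for which $\lab(a,b)$ is bad. We use three facts.
\begin{enumerate}
\item[(i)] \emph{If the box $a$ is dominated by a slot, then $a$ and $b$ are merged.} Otherwise the restriction to these two boxes shows that the label is good.
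\item[(ii)] \emph{If $a$ and $b$ are not merged, then the label between their images is bad.} Otherwise we could compose with a step that contradicts~(i).
\item[(iii)] \emph{A minimal face $V$ containing a bad label $(v,w)$ has two letters.}
\end{enumerate}
To see (iii), replace the leaf $v$ of $V$ by two leaves $a,a'$. Extend a step from Lemma~\ref{lem:mixed}, so that $a$ is dominated by a slot and not merged with $a'$. By~(i), $a$ is merged with $w$. With $a$ in the role of $v$ we therefore cannot have a step on $V$, as its top function would not be injective. So all letters of $V\setminus\{v\}$ are merged with $a$. With $a'$ in the role of $v$ we do get a step, and its top function has two values. Hence $|V|=2$.

We show by induction on $|Z|$ that every finite $Z$ has an image that is a comb, contradicting Lemma~\ref{lem:avoid}. Let $|Z|\geq2$. Consider the images of $Z$ written as $X\cup Y$ with $X\neq\emptyset$, where either $Y=\emptyset$, or $X$ and $Y$ lie in the children $v$ and $w$ of a vertex and $(v,w)$ is bad. Choose one with $|X|$ least. If $Y=\emptyset$, let $(v,w)$ be any bad label.

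Suppose that $|X|=1$. Since $(w,v)$ is good, some step has the box $w$ dominated by a slot. Apply it with an endomorphism $t$ that maps $Y$ onto a comb. The result is a comb.

Suppose next that a point $r\in X$ is an ancestor of the rest of $X$, and that a good root map exists. Extend it by a leaf $b$ such that the label from $E$ to $b$ is $(v,w)$. By~(i), $b$ is merged with the original box. Place $r$ at $o$, the rest of $X$ below it, and $Y$ in $T_b$. Apply the map with an endomorphism $t$ that maps $(X\cup Y)\setminus\{r\}$ onto a comb. By Lemma~\ref{lem:attach}, the result is a comb.

In the remaining case, let $r_1,\dots,r_k$ be the points of $X$ above its first branching vertex, and let $S$ be the face that $X$ uses at this vertex. If $X$ is a chain, let $r_1,\dots,r_k$ be all its points but the last, and let $S$ be any two-element face. Let $A$ have a top vertex with letters $v,w$. Below $w$ it has one leaf $b$. Below $v$ it has the chain $r_1,\dots,r_k$, followed by the fan $S$.

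Extend a step from Lemma~\ref{lem:mixed} to a box map on $A[T]\times T^n$ in which some $a\in S$ is dominated by a slot and not merged with some $a'\in S$. By~(i), $b$ is merged with $a$. The elements with first coordinate $r_j$ are attached to $a$, because $k>0$ only if there is no good root map. So the map has the same top vertex and the same range as its restriction to $S$. Compose it with a step so that this range becomes a minimal face $V$.

Let $d$ be the letter to which $a$ and $b$ are sent. Every other letter $d'\in V$ is the value of some $u\in S$. As $\lab(u,b)=(v,w)$, the label $(d',d)$ is bad by~(ii). By~(iii), $V=\{d,d'\}$. Apply the map to $X\cup Y$, placing the last point of $X$ in $T_{a'}$ if $X$ is a chain. The points sent into the child $d'$ form a non-empty proper subset of $X$. This contradicts the choice of $X$.
\end{proof}

The \emph{pattern} of a tuple in $V[T]$ lists the letters $v$ of the copies $T_v$ that contain its entries.

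\begin{proposition}\label{prop:replace}
Let $V$ be a minimal face and $R$ a pp-definable relation of $\bB$. Let $\bar u\in R$ be a tuple in $V[T]$ with pattern $\sigma$. For each $v\in V$, let $\bar u^v\in R$ be injective on the positions in $\sigma^{-1}(v)$. Then $R$ contains the tuples with pattern $\sigma$ that have the shape of $\bar u^v$ on $\sigma^{-1}(v)$ for every $v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:good} and extension, any given box of a minimal face is dominated by a slot in some step. Composing such steps gives a step on $V$ in which all boxes are dominated by slots. Compose it with a step back onto $V$ and take a power. We obtain such a step $\ph$ whose top function is the identity.

For distinct $k,l\in V$, follow $\ph$ by an extension of the step on $\{k,l\}$ from Lemma~\ref{lem:mixed}. In the resulting step $\psi_{kl}$, all boxes are dominated by slots, and $k$ and $l$ by different ones. Now substitute $\psi_{kl}$ into the slots of $\ph$:
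\[
\ph\bigl(x,\psi_{kl}(x,\bar t^{\,1}),\dots,\psi_{kl}(x,\bar t^{\,n})\bigr),
\]
where $\bar t^{\,1},\dots,\bar t^{\,n}$ are disjoint tuples of new slots. This keeps the top function. Boxes that were dominated by different slots remain so, and now $k$ and $l$ are as well. Repeating this for all pairs gives a step with identical top function in which every box is dominated by a slot of its own.

Put $\bar u$ into the first coordinate, $\bar u^v$ into the slot of the box $v$, and $\bar u$ into all remaining slots. By Lemma~\ref{lem:dom}, the result has the required form, except that each $\bar u^v$ has been transformed by the diagonal of its box. By Lemma~\ref{lem:avoid}(1), we can undo this by first applying a power of that diagonal to $\bar u^v$.
\end{proof}

The images of a finite set, with a fixed enumeration, form a pp-definable relation, and they are injective by Lemma~\ref{lem:avoid}. So if an image has a minimal face at its top vertex, each of its subtrees there can be replaced by any image of that subtree.

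\begin{lemma}\label{lem:root}
In the pointed case a good root map exists, and every root map sends the elements $(o,\bar t)$ to ancestors of all values on its box. Consequently, Proposition~\ref{prop:replace} also holds for tuples $\bar u$ in $E[T]$ with at most one entry equal to $o$: the entries below $o$ can be given the shape of any tuple of $R$ that is injective on these positions.
\end{lemma}

\begin{proof}
In a root map, the label between $\ph(o,\bar t)$ and the values on the box is constant, and it is $\prec$ or proper. Suppose that the first claim fails. We show that every finite $Z$ with $|Z|\geq2$ has an image whose top vertex is branching. Only sets with a top point need attention. If some root map gives a proper label, apply it. Otherwise there is no good root map. Then apply a step from Lemma~\ref{lem:mixed} at the first branching vertex of $Z$, as in the proof of Lemma~\ref{lem:good}; if $Z$ is a chain, its last point goes into $T_{a'}$. The points higher up are attached to the box $a$, so the top vertex of the result is branching.

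A further step makes the face at the top vertex minimal. By Proposition~\ref{prop:replace} and induction, every finite set now has an image without comparable points. So $E$ is avoidable, a contradiction.

For the last claim, apply a good root map, undoing its diagonal as before.
\end{proof}

\begin{lemma}\label{lem:types}
Every type $\lambda$ is a minimal face, and the top function of every step on $\lambda$ is a permutation of $\lambda$.
\end{lemma}

\begin{proof}
Call two minimal faces equivalent if one is the range of a step on the other, and choose a representative of each class. Every finite set has an image that uses a representative at each branching vertex. This follows by induction: if the top vertex is branching, apply a step onto a representative and then Proposition~\ref{prop:replace}; otherwise apply Lemma~\ref{lem:root}. The fan $\lambda$ is not avoidable and lies in no larger face. So $\lambda$ is a representative, however the choice was made. Hence it is minimal and alone in its class.
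\end{proof}

\begin{lemma}\label{lem:rigid}
Let $A=\{a,b,c\}$ consist of three leaves with $ab\sep c$, and let $\ph$ be a box map on $A[T]$. Then the points of $\ph(T_c)$ are outside $\ph(T_a\cup T_b)$.
\end{lemma}

\begin{proof}
With a single coordinate no boxes are merged, so their images are pairwise separated. Suppose that the claim fails. Let $\lab(a,c)=(k,l)$, of type $\lambda$, and let $\mu$ be any type. Add a common neighbour $b'$ of $a$ and $b$, with a label from $\mu$ and with $ab'\sep c$. After extending $\ph$, the claim fails for $a,b'$ or for $b,b'$. Extending again, we may assume that $A$ is the fan $\lambda$ with the leaf $k$ replaced by the fan $\mu$, that $c$ is the leaf $l$, and that $\ph(T_c)$ is not outside the images of the lower boxes.

By Lemma~\ref{lem:types}, the lower boxes occupy all children of a vertex $\nu$ of type $\mu$. So $\ph(T_c)$ shares a child of $\nu$ with the image of some lower box $u_0$. Let $u$ be another lower box. The images of $u$ and $c$ meet at $\nu$. Restricting $\ph$ to $u$ and the upper leaves gives a step on $\lambda$, so $\nu$ has type $\lambda$. As $\mu$ was arbitrary, $\Lambda=\{\lambda\}$.

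Suppose that $\lambda$ has a third letter, with upper leaf $c'$. The images of $c$ and $c'$ then meet where those of $u$ and $c$ do, and also where those of $u_0$ and $c$ do. But the second of these vertices is strictly below the first. Hence $\lambda=\{k,l\}$. The restriction to $u$ and $c$ is a step. Composing with it if necessary, we may assume that $u$ goes to the child $k$ of $\nu$, and $u_0$ and $c$ go to the child $l$.

We show by induction that every finite $Z$ has an image that is a comb, which is a contradiction. If some image has a top point, Lemma~\ref{lem:root} finishes the induction. Otherwise choose an image with the fewest points in the child $k$ of its top vertex, and call this set of points $X$. If $|X|=1$, use Proposition~\ref{prop:replace}. If the top vertex of $X$ is branching, applying $\ph$ makes $X$ smaller.

Finally, let $X$ have a top point. Extend $\ph$ by a point $r$ between the two branching vertices of $A$. The restrictions to $\{r\}\cup T_u$ and $\{r\}\cup T_{u_0}$ are root maps. By Lemma~\ref{lem:root}, $\ph(r)$ is above $\nu$, and hence above $\ph(T_c)$. Place the top point of $X$ at $r$, the rest of $X$ in $T_u$, and the other points in $T_c$. This gives an image with a top point, which we had excluded.
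\end{proof}

\section{The top of a solution is easy to find}\label{sec:top}

Let $R$ be a pp-definable relation of $\bB$. Its \emph{trace} on a type $\lambda$ is the set of patterns of its tuples in $\lambda[T]$. In the pointed case, a \emph{root set} of $R$ is the set of positions at which some tuple of $R$ in $E[T]$ equals $o$. If $R$ is non-empty, then all constant patterns belong to its traces, and $\emptyset$ is a root set. We show that traces and root sets form tractable finite templates.

\begin{proposition}\label{prop:split}
For every type $\lambda$, the traces on $\lambda$ of all pp-definable relations are preserved by one of the operations in Theorem~\ref{thm:finite}.
\end{proposition}

\begin{proof}
Let $\mathscr C$ consist of the functions $F\colon\lambda^m\to\lambda$ for which some operation $\lambda[T]^m\to\lambda[T]$ maps each box $\bar v$ into $T_{F(\bar v)}$. This is a clone that contains the constants and preserves all traces. By Lemma~\ref{lem:types}, its unary members are constant or permutations. So it suffices to find a member that depends on two variables. Suppose that there is none.

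Consider any box map on $\lambda[T]^m$. Boxes without a common factor are not merged, so it has a top function. This function is non-constant along some line. The restriction to that line is a step with the same top vertex, which therefore has type $\lambda$. So the top function belongs to $\mathscr C$, and it is a permutation of one variable. We call this variable the \emph{leader}.

Take $h,h',g$ from Lemma~\ref{lem:siggers} for $A=\lambda$. For each coordinate and each letter $v$, choose $T_{v'}$ or $T_{v''}$. This restricts $h$ to a copy of $\lambda[T]^3$. We claim that the leader does not depend on the choices. Change the choice for one letter $v$ in one coordinate $c$, and let $w\neq v$. Before and after the change, the top vertex is where the images of the boxes $(v,v,v)$ and $(w,w,w)$ meet. In each coordinate choose two separated cones, one in the old and one in the new factor for $v$, with the same label in all three coordinates. Restrict $h$ to the diagonal of these cones and of the factors for $w$. Lemma~\ref{lem:rigid} shows that the two top vertices coincide.

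Hence the two top functions agree on all arguments whose $c$-th entry is not $v$. If their leaders differed, one of them would not be $c$. Varying it alone, with the $c$-th entry equal to $w$, would change one function and not the other. This proves the claim. It holds for $h'$ as well.

On the second copy of $\lambda[T]^3$, the leaders of $h$ and $h'$ are the variables in the leading position of $g$, so they differ. Thus $h$ and $h'$ have different leaders $j$ and $j'$ on the first copy too. There, choose boxes $\beta_1,\beta_2,\beta_3$ such that $\beta_2$ differs from $\beta_1$ exactly in coordinate $j'$, and $\beta_3$ differs from $\beta_1$ exactly in coordinate $j$. Shrink them to products of cones that are pairwise separated in each coordinate.

By \eqref{eq:all}, the sets $h(\beta_1),h(\beta_2),h(\beta_3)$ are pairwise separated. By Lemma~\ref{lem:avoid}(1), each contains a copy of $\tT$. The first two lie in one child of the top vertex and the third in another. Under $h'$, however, $\beta_1$ and $\beta_3$ lie in one child and $\beta_2$ in another. So the operation $h(\bar x)\mapsto h'(\bar x)$, restricted to the three copies, contradicts Lemma~\ref{lem:rigid}.
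\end{proof}

For root sets there are two cases, according to whether polymorphisms can break a tie at the top point. We encode a root set by the Boolean tuple that is $0$ exactly on this set.

\begin{proposition}\label{prop:roots}
In the pointed case, one of the following holds for all pp-definable relations $R$ at once.
\begin{enumerate}
\item[(a)] The root sets of $R$ are closed under intersection. Moreover, there is a linear order $<$ on $T$, independent of $R$, such that for every non-empty root set $S$ and every $\bar u\in R$, the positions in $S$ at which $\bar u$ is $<$-least on $S$ form a root set.
\item[(b)] The root sets are preserved by one of the Boolean operations in Theorem~\ref{thm:finite}. Moreover, Proposition~\ref{prop:replace} and Lemma~\ref{lem:root} hold without the injectivity assumptions, and with any number of entries equal to $o$.
\end{enumerate}
\end{proposition}

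\begin{proof}
Suppose first that some root map $\ph$ is not constant on $\{o\}\times T^n$. The map $t\mapsto\ph(o,t,\dots,t)$ is canonical, so it is constant or injective, as in Lemma~\ref{lem:spine}. If it were constant, then taking common neighbours in every slot would show that $\ph$ is constant on $\{o\}\times T^n$. So we may assume that $n=1$ and that $t\mapsto\ph(o,t)$ is injective. By Lemma~\ref{lem:root}, its values are ancestors of all values on the box, and so they form a chain.

Put $t<t'$ if $\ph(o,t)$ is above $\ph(o,t')$. By canonicity, either ancestors always come first in this order, or they always come last. In the second case, replacing $\ph$ by $\ph(x,\ph(x,t))$ makes them come first. Now apply $\ph$ to a tuple of $R$ with root set $S\neq\emptyset$ and to $\bar u\in R$. The root set of the result consists of the positions in $S$ at which $\bar u$ is least. If $\bar u$ has a root set $S'$ that meets $S$, this is $S\cap S'$. So (a) holds.

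Suppose now that every root map is constant on $\{o\}\times T^n$. Take any box of any box map. Restrict its dominating coordinate to a point and its descendants, and regard the other coordinates as slots. This gives a root map. Hence on every box, the value depends only on the dominating coordinate. The proofs of Proposition~\ref{prop:replace} and Lemma~\ref{lem:root} then need no injectivity, and they send all entries at $o$ to one point.

It remains to find the Boolean operation. Give $o$ the pattern $0$ and its descendants the pattern $1$. Let $\mathscr C$ be the clone of Boolean functions induced on patterns by operations $E[T]^m\to E[T]$. It preserves root sets. Suppose that none of its members depends on two variables.

Every box map $\ph$ on $E[T]^m$ induces a member of $\mathscr C$. To see this, let $\beta$ be its unique box, and fix a pattern $\sigma\neq(1,\dots,1)$. Identify the coordinates in which $\sigma$ is $0$, and regard the others as slots. By \eqref{eq:dom}, the image of the new box has the same outside points as $\ph(\beta)$. So either the elements with pattern $\sigma$ are attached to $\beta$, or we have a root map and they are sent to a single ancestor of $\ph(\beta)$. The latter happens for $\sigma=(0,\dots,0)$. The highest of these ancestors is above all other values, as required. The induced function is not constant and sends $(1,\dots,1)$ to $1$. It is therefore the projection to a variable, the \emph{leader}, and the top point is $\ph(o,\dots,o)$.

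Take $h,h',g$ from Lemma~\ref{lem:siggers} for $A=E$. Changing from the first to the second copy of $E[T]$ in one coordinate $c$ keeps the top point. It also keeps the induced function on arguments whose $c$-th entry is $0$. As in Proposition~\ref{prop:split}, the leader does not change, and so $h$ and $h'$ have different leaders $j$ and $j'$ on the first copy. Choose $\bar x$ there with $x_j=o$ and $x_{j'}\neq o$. Then $h(\bar x)=h(o,o,o)$ but $h'(\bar x)\neq h'(o,o,o)$. This contradicts Lemma~\ref{lem:siggers}(1).
\end{proof}

\section{The dichotomy}\label{sec:alg}

We can now build solutions from the top down.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem $\CSP(\bB)$ is in NP, since one can guess a tree on the variables. By Theorem~\ref{thm:known}(1), we may assume that $\bB$ does not pp-construct $\mathbb K_3$, and we have to give a polynomial-time algorithm. If $\bB$ is linear, this is Theorem~\ref{thm:known}(3). Otherwise we pass to a homomorphically equivalent template that satisfies the assumptions of Section~\ref{sec:lex}.

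We regard each constraint as a relation on its distinct variables, and reject if one of these relations is empty. Only finitely many relations arise from those of $\bB$ by identifying, permuting and projecting variables, and all of them are pp-definable. For a set $Y$ of variables, project every constraint to its variables in $Y$. We use three notions.
\begin{itemize}
\item A \emph{local solution} on $Y$ is a map $Y\to T$ that satisfies these projections.
\item A \emph{split} of $Y$ is a non-constant map from $Y$ to a type that satisfies their traces. Its \emph{blocks} are its non-empty fibres.
\item In the pointed case, a \emph{root} of $Y$ is a non-empty subset that induces a root set of each projection.
\end{itemize}

By Proposition~\ref{prop:split}, we can find a split in polynomial time if one exists: try every type, every pair of variables, and every pair of distinct letters for them. By Proposition~\ref{prop:roots}, the same is true for roots. In case~(a) of that proposition, the roots are described by Horn clauses. So we can compute the least root containing any given variable, and thus an inclusion-minimal root.

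The algorithm calls the following procedure on the set of all variables.
\begin{enumerate}
\item If $|Y|\leq1$, return.
\item If $Y$ has a split, call the procedure on each block and return.
\item If $\tT$ is not pointed, identify all variables of $Y$ and restart the algorithm.
\item If $Y$ has no root, reject the instance.
\item In case~(b), choose a root $S$, call the procedure on $Y\setminus S$ and return.
\item In case~(a), choose a minimal root $S$. If $|S|=1$, call the procedure on $Y\setminus S$ and return. Otherwise identify all variables of $S$ and restart the algorithm.
\end{enumerate}
It accepts if the first call returns. Each restart reduces the number of variables, and between restarts there are linearly many calls. So the running time is polynomial.

We check that rejecting and identifying are sound. Every solution restricts to a local solution $t$ on $Y$. If the top vertex of $t(Y)$ is branching, it gives a split. Otherwise $t$ is constant when $\tT$ is not pointed, and gives a root when it is. This justifies (3) and~(4).

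In~(6), let $S'$ be the set of variables in $S$ at which $t$ is $<$-least on $S$. On a constraint that meets $S'$, this set induces a root set by Proposition~\ref{prop:roots}(a). On any other constraint it induces the empty root set. So $S'$ is a root, and $S'=S$ by minimality. Hence every solution is constant on $S$.

Conversely, we show by induction that if a call on $Y$ returns, then $Y$ has a local solution, which is injective unless we are in case~(b). This is clear in~(1). In~(2), place the local solutions on the blocks into the children of one vertex, as the split prescribes. The projection of each constraint to $Y$ contains a tuple with the pattern of the split. For each block it also contains a tuple that agrees with the local solution on that block. By Lemma~\ref{lem:types} and Proposition~\ref{prop:replace}, or Proposition~\ref{prop:roots} in case~(b), it is satisfied by the combined map.

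In (5) and~(6), send $S$ to one point and place the local solution on $Y\setminus S$ below it. This is a local solution by Proposition~\ref{prop:roots} and Lemma~\ref{lem:root}, respectively. A local solution on the set of all variables is a solution, which completes the proof.
\end{proof}

\begin{remark}
The algorithm uses only the conclusions about replacement, traces and root sets, and these can be checked directly on the relations. For example, let $\Lambda$ be the single type $\mathbb F_3$. Consider the template on $\tT(\Lambda)$ with the relation $xy\sep z$ and the relation saying that $x,y,z$ form a fan. Their traces are given by $x=y$ and $x+y+z=0$, and replacement is immediate. So compatibility of triples and fans with a ternary tree is decided by Gaussian elimination modulo~$3$.
\end{remark}

\appendix
\section{The Ramsey property}\label{app}

The following is a variant of classical Ramsey theorems for trees~\cite{Mil79}. Finite substructures of $\tT$ are rigid, so copies and embeddings are the same.

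\begin{lemma}
For all finite $A,Z\subseteq T$ there is a finite $Z'\subseteq T$ such that every $2$-colouring of the copies of $A$ in $Z'$ is constant on some copy of $Z$.
\end{lemma}

\begin{proof}
The \emph{kind} of a vertex that is not a leaf is its type if it is branching, and ``point'' otherwise. List the available kinds cyclically as $\kappa_1,\kappa_2,\dots$. Let $K_0$ be a leaf. Let $K_n$ have a top vertex of kind $\kappa_n$, with a copy of $K_{n-1}$ in each possible direction. Every finite subset of $T$ embeds into some $K_n$, in the pointed case even into the set of its points that are not leaves.

Fix a kind $\kappa$. We claim that for all $a,b$ there is a finite tree in which every red-blue colouring of the vertices of kind $\kappa$ gives a copy of $K_a$ with all such vertices red, or a copy of $K_b$ with all of them blue. This is trivial if $ab=0$. If $\kappa_a\neq\kappa$, take a top vertex of kind $\kappa_a$, and in each direction a tree that works for $(a-1,b)$. The case $\kappa_b\neq\kappa$ is symmetric. Otherwise take a top vertex of kind $\kappa$, and in each direction a tree that works for both $(a-1,b)$ and $(a,b-1)$. The colour of the top vertex tells us which to use.

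We prove the lemma by induction on $|A|$. For $|A|=1$, use the claim in the pointed case, and otherwise substitute $Z$ for every leaf of $Z$. Let $|A|>1$, and let $A_v$ be the subtrees below its top vertex. By the claim, it suffices to find a tree $Z'$ in which every colouring has a copy of $Z$ where the colour of a copy of $A$ depends only on its top vertex.

We construct $Z'$ by induction on the height of $Z$. Replace each subtree $Z_v$ below the top vertex of $Z$ by a tree $Z'_v$ that has this property for $Z_v$. Enlarge these trees using the Ramsey property for the $A_v$ and the usual product argument. Every colouring then admits copies of the $Z'_v$ on which all copies of $A$ at the top vertex have one colour. Inside them choose the copies of the $Z_v$.
\end{proof}

\end{document}
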